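# A Weyl inequality for asymmetric random noise, free of coherence, eigen-gap and tail conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The eigenvalues of a symmetric matrix observed under independent, asymmetric noise can be far more accurate than classical perturbation theory predicts. Existing finite-sample guarantees need a low-rank signal, separated eigenvalues and bounded or light-tailed noise, and they deteriorate with the rank, the condition number and the coherence. We remove these restrictions. For an arbitrary symmetric signal and noise of bounded variance, we prove a Weyl inequality for the ordered eigenvalues. It involves only the variance and the number of signal eigenvalues at each distance from those being estimated. For rank $r$ and noise level $\sigma$ it gives error $O(\sigma\sqrt r)$, and its failure probability is minimax up to universal constants. We also obtain coherence-free bounds for linear forms of eigenvectors and for spectral projectors. The proofs use the characteristic polynomial and never bound the operator norm of the noise.

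## 1 INTRODUCTION

Many estimators in matrix denoising, matrix completion and network analysis start from the eigenvalues and eigenvectors of a noisy matrix (Chen, Chi, Fan and Ma, 2021). We study the model
$$M=M^\star+H\in\mathbb R^{n\times n},\tag{1}$$
where the signal $M^\star$ is symmetric and the noise $H$ is not. Such data arise from directed networks, from entrywise sampling, and from combining two symmetric observations.

Suppose the entries of $H$ are independent with variance at most $\sigma^2$. Chen, Cheng and Fan (2021) showed that the leading eigenvalue of $M$ can then have error close to $\sigma$, although $\|H\|$ is typically at least of order $\sigma\sqrt n$. Their bound grows with the coherence of the signal. Yan and Levin (2025) removed this dependence for light-tailed noise with a symmetric distribution, leaving a term that couples coherence to the noise tails.

We ask which features of the signal and the noise such a guarantee really needs. The variance of the noise and the spectrum of the signal turn out to be enough. For example, let $M^\star$ have rank $r$, with nonzero eigenvalues of modulus at least $\Lambda$. Order the eigenvalues $\lambda_l$ of $M$ and $\lambda_l^\star$ of $M^\star$ by real part. Our main theorem gives
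$$\mathbb P\Big(\max_{l:\lambda_l^\star\ne0}|\lambda_l-\lambda_l^\star|>t\Big)\le C\sigma^2\Big(\frac r{t^2}+\frac n{\Lambda^2}\Big).\tag{2}$$
For $r\ge2$ and $t\le\Lambda/3$, no estimator improves on this by more than a constant factor. The theorem itself allows any rank and any spacing of the eigenvalues.

### 1.1 Background and notation

For a rank-$r$ signal, let $\kappa$ be the condition number and let $\mu=n\max_l\|u_l^\star\|_\infty^2$ be the coherence of its $r$ eigenvectors. Let $B$ bound the noise entries.

Cheng, Wei and Chen (2021, Theorem 2) bound the eigenvalue error by $C\sigma\kappa r^2\sqrt{\mu\log n}$. They need an eigen-gap at least this large, and also $B\log n\le\sigma\sqrt{n\log n}\lesssim\Lambda/\kappa^3$. When $B/\sigma$ is polylogarithmic and the noise law is symmetric, Yan and Levin (2025) obtain $\sigma\kappa r^2\operatorname{polylog}n$, again under a gap of that order. Both papers use a Neumann series, which requires $\|H\|<\Lambda$.

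The gap condition reflects a real difficulty. Weyl's inequality fails for asymmetric perturbations: the ordered eigenvalues can move by order $\|H\|\log n$ (Kahan, 1975).

Outliers of i.i.d. matrices are located asymptotically by Tao (2013) and Bordenave and Capitaine (2016), and under finite variance by Han (2024). Asymmetry has also been used for very sparse matrix completion (Bordenave, Coste and Nadakuditi, 2023), for detection under heavy-tailed noise (Bao, Cheong, Lee and Li, 2025), and for estimating finitely many delocalized spikes from one symmetric sample (Bao, Cheong, Li and Qiu, 2026). To our knowledge, no earlier result matches the ordered eigenvalues of a general signal at the scale in (2) from variance bounds alone.

Our starting point is the classical fact that distinct monomials of a random determinant are orthogonal. Basak and Zeitouni (2020) and Bordenave, Chafaï and García-Zelada (2022) used this fact to study outliers. Mohanty and Rajaraman (2025) combined it with Jensen's formula to bound the spectral radius non-asymptotically, which corresponds to $M^\star=0$ here. Our new tools are a maximal inequality for the ratio of two characteristic polynomials and a way to count eigenvalues across a line that cuts through the spectrum.

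Section 2 gives the assumptions and Section 3 the main results. Section 4 contains applications and lower bounds, and Section 5 discusses limitations. All proofs are in the appendices.

**Notation.** The letters $c,C$ denote positive universal constants. Write $M^\star=\sum_{j=1}^n\lambda_j^\star u_j^\star u_j^{\star\top}$, with orthonormal $u_j^\star$ and $\lambda_1^\star\ge\dots\ge\lambda_n^\star$. The eigenvalues $\lambda_1,\dots,\lambda_n$ of $M$ are listed with algebraic multiplicity by decreasing real part, with ties broken arbitrarily. We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $\|Z\|_{L^q}=(\mathbb E|Z|^q)^{1/q}$.

## 2 MODEL AND ASSUMPTIONS

Throughout, $M^\star$ is an arbitrary deterministic real symmetric matrix, $H$ is real, and $n\ge2$.

### 2.1 Assumptions

**Assumption 1.** The rows $h_1,\dots,h_n$ of $H$ are independent, with $\mathbb Eh_i=0$ and $\mathbb Eh_ih_i^\top\preceq\sigma^2I$.

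This includes independent centered entries with unequal, unknown variances at most $\sigma^2$. It allows $\|H\|$ to be of order $\sigma n$ with constant probability, as when each entry equals $\pm\sigma n$ with probability $n^{-2}$ and is zero otherwise.

**Example 1 (Matrix completion).** Let $M^\star=\lambda^\star u^\star u^{\star\top}$ with $\lambda^\star>0$. Independently for each entry, $M_{ij}=M^\star_{ij}/p$ with probability $p$, and $M_{ij}=0$ otherwise. Then $\mathbb EH_{ij}^2\le v_iv_j$ with $v_i=\lambda^\star u_i^{\star2}/\sqrt p$.

**Example 2 (Directed networks).** Let the $M_{ij}$ be independent Bernoulli variables with means $\lambda^\star u_i^\star u_j^\star$, where $u^\star$ is a nonnegative unit vector. Then $\mathbb EH_{ij}^2\le v_iv_j$ with $v_i=\sqrt{\lambda^\star}\,u_i^\star$.

The next definition lets one proof cover these weights, lighter tails and symmetric noise.

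**Definition 1.** Let $q\ge2$ and $v\in[0,\infty)^n$. The matrix $H$ is *$(q,v)$-dominated* if
$$\Big\|\sum_Ec_E\prod_{(i,j)\in E}H_{ij}\Big\|_{L^q}^2\le\sum_E|c_E|^2\prod_{(i,j)\in E}v_iv_j\tag{3}$$
for all complex coefficients $c_E$, where $E$ ranges over the subsets of $[n]^2$ with at most one element in each row. If every $v_i$ equals $\nu$, we say *$(q,\nu)$-dominated*.

**Lemma 1.**

(a) If the rows are independent and centered, with $\mathbb Eh_ih_i^\top\preceq v_i\operatorname{diag}(v)$, then $H$ is $(2,v)$-dominated. In particular, Assumption 1 gives $(2,\sigma)$-domination.

(b) Let $\alpha\ge1/2$. If the entries are independent and centered, with $\|H_{ij}\|_{L^k}\le Lk^\alpha$ for all $k\ge2$, then $H$ is $(q,2eLq^\alpha)$-dominated for every even $q\ge2$.

(c) Let $W$ be symmetric, with independent centered entries on and above the diagonal and $\mathbb EW_{ij}^4\le\sigma^4$. Let $A$ be antisymmetric with $A_{ij}=\pm(\mathbb EW_{ij}^2)^{1/2}$ for $i<j$, the signs being uniform and independent of each other and of $W$. Then $W+A$ is $(2,\sqrt6\sigma)$-dominated.

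For $(q,\nu)$-dominated noise and a failure probability $\delta\in(0,1)$, put
$$\sigma_\delta=\nu\,\delta^{-1/q}.$$
Under Assumption 1, $\sigma_\delta=\sigma/\sqrt\delta$. In case (b), taking $q\asymp\log(2/\delta)$ gives $\sigma_\delta\le CL\sqrt{\log(2/\delta)}$ for sub-Gaussian noise and $\sigma_\delta\le CL\log(2/\delta)$ for subexponential noise.

### 2.2 Preliminaries

Let $V=\operatorname{diag}(v)$. For deterministic $X\in\mathbb C^{n\times n}$, define
$$\Phi(X)=\det(I-XH),\qquad\|X\|_v=\|V^{1/2}XV^{1/2}\|_F,$$
and write $\partial_Y\Phi$ for the derivative in direction $Y$. With $G(z)=(zI-M^\star)^{-1}$, the two spectra are compared through
$$D(z)=\frac{\det(zI-M)}{\det(zI-M^\star)}=\Phi(G(z)).$$

**Lemma 2.** Let $H$ be $(q,v)$-dominated.

(a) If $\|X\|_v<1$, then $\|\Phi(X)-1\|_{L^q}^2\le\|X\|_v^2/(1-\|X\|_v^2)$.

(b) If $\|X\|_v\le1/2$, then $\|\partial_Y\Phi(X)\|_{L^q}\le C\|Y\|_v$ and $\|\partial_Y\partial_Z\Phi(X)\|_{L^q}\le C\|Y\|_v\|Z\|_v$. Hence $\Phi$ is $C$-Lipschitz from this ball to $L^q$.

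(c) For $g\in\mathbb C^n$, $\ \|\sum_jg_ju_j^\star u_j^{\star\top}\|_v^2\le\sum_j|g_j|^2\|Vu_j^\star\|^2$.

If $\Phi(X)\neq0$, the matrix determinant lemma gives
$$\Phi(X+s\,ba^\top)=\Phi(X)\big(1-s\,a^\top H(I-XH)^{-1}b\big).\tag{4}$$
Thus Lemma 2 controls the quantity usually expanded as a Neumann series, whether or not that series converges.

## 3 MAIN RESULTS

### 3.1 Asymmetric noise: eigenvalues

For a nonempty set $S\subseteq[n]$, define
$$d_j=\min_{l\in S}|\lambda_j^\star-\lambda_l^\star|,\qquad N_S(s)=\#\{j:d_j\le s\},\qquad\mathcal E_S(t)=\int_t^\infty\frac{\sqrt{N_S(s)}}{s^2}\,ds.$$

**Theorem 1.** Under Assumption 1, for every symmetric $M^\star$, every nonempty $S\subseteq[n]$ and every $t>0$,
$$\mathbb P\Big(\max_{l\in S}|\lambda_l-\lambda_l^\star|>t\Big)\le C\sigma^2\,\mathcal E_S(t)^2.$$

A group of $m$ signal eigenvalues at distance $d$ from the targets adds at most $\sqrt m/\max(d,t)$ to $\mathcal E_S(t)$. So the group is harmless once either $d$ or $t$ is large compared with $\sigma\sqrt m$.

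For $S=[n]$ the bound is $C\sigma^2n/t^2$. All $n$ eigenvalues are therefore matched, in order, to within $O(\sigma\sqrt n)$. Neither $\|H\|$ nor Kahan's logarithm appears.

Theorem 1 is the case $q=2$, $\sigma_j\equiv\sigma$ of the following.

**Theorem 2.** Let $H$ be $(q,v)$-dominated, and fix $S$ and $t>0$. Choose numbers $\sigma_j\ge\|Vu_j^\star\|$ that take a common value $\bar\sigma$ on $\{j:d_j\le t\}$. Put
$$\omega(s)=\sum_{j:d_j\le s}\sigma_j^2,\qquad\eta=\int_t^\infty\frac{\sqrt{\omega(s)}}{s^2}\,ds.$$
Then
$$\mathbb P\Big(\max_{l\in S}|\lambda_l-\lambda_l^\star|>t\Big)\le(C\eta)^q.$$
In particular, for $(q,\nu)$-dominated noise this probability is at most $\delta$ whenever $\sigma_\delta\mathcal E_S(t)\le c$.

The proof compares the numbers of eigenvalues of $M$ and $M^\star$ to the right of a vertical line. Without a gap these counts may differ, so Rouché's theorem does not apply. We show that the difference is at most eight times the number of signal eigenvalues in a short window around the line. We then place the window so that the signal eigenvalues between $\lambda_l^\star$ and the line outnumber this difference.

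### 3.2 Asymmetric noise: eigenvectors

For a simple eigenvalue $\lambda_l^\star$, put
$$u=u_l^\star,\qquad\Delta=\min_{j\ne l}|\lambda_j^\star-\lambda_l^\star|,\qquad R=\sum_{j\ne l}\frac{u_j^\star u_j^{\star\top}}{\lambda_l^\star-\lambda_j^\star}.$$

**Theorem 3.** Let $H$ be $(q,\nu)$-dominated, fix $a\in\mathbb R^n$, and suppose $\beta:=\sigma_\delta\|R\|_F\le c$. With probability at least $1-\delta$, the following hold.

(a) $M$ has exactly one eigenvalue $\lambda$ within distance $\Delta/4$ of $\lambda_l^\star$. It is real, and
$$|\lambda-\lambda_l^\star|\le C\sigma_\delta,\qquad|\lambda-\lambda_l^\star-u^\top Hu|\le C\beta\sigma_\delta.$$

(b) Its right and left eigenvectors $x,y$ can be scaled so that $u^\top x=u^\top y=1$. Then
$$|a^\top(x-u-RHu)|+|a^\top(y-u-RH^\top u)|\le C\beta\sigma_\delta\|Ra\|.$$

(c) The statistic $\hat u_a=\operatorname{sgn}(a^\top x)\,|(a^\top x)(a^\top y)/(y^\top x)|^{1/2}$ satisfies
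$$|\hat u_a-a^\top u|\le C\sigma_\delta\|Ra\|+C\sigma_\delta^2\|R^2\|_F\,|a^\top u|.$$

The statistic in (c) is a signed version of the estimator of Cheng, Wei and Chen (2021). Rescaling $x$ and $y$ changes it only by a sign common to all $a$, so it can be computed from $M$. Their bound has a similar form, with additional powers of $\mu$, $\kappa$ and $r$. For symmetric noise, a condition involving all the eigen-gaps appears in Zhong (2017).

**Theorem 4.** Let $H$ be $(q,\nu)$-dominated. Suppose $\Delta_k=\lambda_k^\star-\lambda_{k+1}^\star>0$ and $\sigma_\delta\mathcal E_{\{k,k+1\}}(\Delta_k)\le c$. Fix unit vectors $a,b$. With probability at least $1-\delta$, we have $\operatorname{Re}\lambda_k>\operatorname{Re}\lambda_{k+1}$, and the spectral projectors $P,P^\star$ for the first $k$ eigenvalues of $M,M^\star$ satisfy
$$|a^\top(P-P^\star)b|\le C\sigma_\delta/\Delta_k.$$

For bilinear forms, this is the Davis–Kahan bound with $\sigma_\delta$ in place of $\|H\|$.

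### 3.3 Symmetric noise

Suppose we observe $M^\star+W$, where $W$ is symmetric with independent centered entries on and above the diagonal. Theorems 2–4 give estimators free of the usual bias in two situations.

1. **Two independent copies, with variances at most $\sigma^2$.** Take the upper triangle and diagonal from one copy and the lower triangle from the other. Assumption 1 holds.
2. **One copy, with known variances and $\mathbb EW_{ij}^4\le\sigma^4$.** Add the matrix $A$ of Lemma 1(c). The resulting noise is $(2,\sqrt6\sigma)$-dominated.

The first construction and a Gaussian version of the second appear in Chen, Cheng and Fan (2021).

**Remark 1.** With one copy and unknown variances, no estimator has the guarantee of Theorem 1. Let $M^\star$ have rank one and eigenvalue $L\sigma\sqrt n$, for a large constant $L$, and let the entries of $W$ be $N(0,\sigma^2)$. The top eigenvalue of $M^\star+W$ is $(L+L^{-1}+o(1))\sigma\sqrt n$, and the others are at most $(2+o(1))\sigma\sqrt n$ (Capitaine, Donati-Martin and Féral, 2009). The same data could be a noiseless observation of the signal $M^\star+W$. The estimator would then have to lie within $O(\sigma)$ of two numbers about $\sigma\sqrt n/L$ apart.

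## 4 APPLICATIONS

### 4.1 Rank-one perturbation analysis

Let $M^\star=\lambda^\star u^\star u^{\star\top}$ with $\lambda^\star>0$. Here $\|R\|_F\le\sqrt n/\lambda^\star$ and $\|R^2\|_F\le\sqrt n/\lambda^{\star2}$. If $\lambda^\star\ge C\sigma_\delta\sqrt n$, Theorem 3 gives eigenvalue error $C\sigma_\delta$, and error $C\sigma_\delta/\lambda^\star$ for any fixed unit linear form of $u^\star$.

For sub-Gaussian noise, a union bound gives entrywise error $CL\sqrt{\log n}/\lambda^\star$ with probability $1-n^{-20}$, once $\lambda^\star\ge CL\sqrt{n\log n}$. This is the coherence-free rate studied by Yan and Levin (2024, 2025).

Weights give more when the noise is concentrated on the support of the signal.

**Corollary 1.** If $H$ is $(2,v)$-dominated and $0<t<\lambda^\star$, then
$$\mathbb P(|\lambda_1-\lambda^\star|>t)\le C\Big(\frac{\|Vu^\star\|^2}{t^2}+\frac{\|v\|^2}{\lambda^{\star2}}\Big).$$
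In Examples 1 and 2, the right side is at most, respectively,
$$C\Big(\frac{\lambda^{\star2}\mu^2}{n^2p\,t^2}+\frac\mu{np}\Big)\qquad\text{and}\qquad C\Big(\frac{\lambda^\star\mu}{n\,t^2}+\frac1{\lambda^\star}\Big).$$

At a fixed confidence level, it therefore suffices that $p\gtrsim\mu/n$ in matrix completion and $\lambda^\star\gtrsim1$ in networks. The signal-strength condition of Yan and Levin (2025), aimed at confidence $1-O(n^{-20})$, reads $p\gtrsim\mu^2\log^3n/n$ and $\lambda^\star\gtrsim\mu\log^3n$ in these examples. Their symmetry assumption excludes both examples, which they examined by simulation. Corollary 1 proves the rates they observed.

### 4.2 Rank-$r$ perturbation analysis

**Corollary 2.** Let $M^\star$ have rank at most $r$, let $\Lambda>0$, and let $S=\{l:|\lambda_l^\star|\ge\Lambda\}$ be nonempty. Under Assumption 1, (2) holds with the maximum taken over $S$. For $(q,\nu)$-dominated noise and $\Lambda\ge C\sigma_\delta\sqrt n$, with probability at least $1-\delta$,
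$$\max_{l\in S}|\lambda_l-\lambda_l^\star|\le C\sigma_\delta\sqrt r.$$

If one of these eigenvalues has a gap of at least $C\sigma_\delta\sqrt r$, Theorem 3 reduces its error to $C\sigma_\delta$. Without a gap, Corollary 2 is optimal. Let $\mathcal M$ be the set of nonzero positive semidefinite matrices of rank at most $r$ whose nonzero eigenvalues are at least $\Lambda$.

**Theorem 5.** Let $2\le r\le n$ and $0<t\le\Lambda/3$. Then
$$\inf_T\ \sup_{M^\star,H}\ \mathbb P(|T(M)-\lambda_1^\star|>t)\asymp\min\Big\{1,\ \frac{\sigma^2r}{t^2}+\frac{\sigma^2n}{\Lambda^2}\Big\},$$
with universal constants. The infimum is over all estimators, and the supremum is over $M^\star\in\mathcal M$ and noise satisfying Assumption 1. The estimator $\operatorname{Re}\lambda_1$ attains this order.

Even for i.i.d. $N(0,\sigma^2)$ noise, every estimator has error at least $\sigma\sqrt r/4$ with probability at least $1/3$ at some $M^\star\in\mathcal M$.

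### 4.3 Full-rank perturbation analysis

**Corollary 3.** Suppose $\lambda_j^\star=\lambda_1^\star j^{-\gamma}$ for all $j$, with $\gamma>0$, and let $H$ be $(q,\nu)$-dominated. If $\lambda_l^\star\ge C\sigma_\delta\sqrt n$, then with probability at least $1-\delta$,
$$|\lambda_l-\lambda_l^\star|\le C_\gamma\Big(\sigma_\delta+\frac{\sigma_\delta^2\,l}{\lambda_l^\star}\Big),$$
where $C_\gamma$ depends only on $\gamma$.

This applies even when the spacing near $\lambda_l^\star$ is much smaller than the noise level.

## 5 DISCUSSION

Under asymmetric noise, bounded variance is enough for eigenvalue and eigenvector guarantees that do not depend on coherence. The eigenvalue guarantee also needs no gap or rank condition.

The results have some limitations. The universal constants are large, so we do not identify the exact outlier threshold. Theorem 1 is optimal over low-rank classes, but we do not claim that $\mathcal E_S$ is optimal for every spectrum. For sparse bounded noise, our failure probabilities are of Chebyshev type and do not replace bounds holding with probability $1-O(n^{-20})$ under stronger signals. Finally, Remark 1 shows that a single symmetric observation with unknown variances requires further structure.

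## A PROOF OF THEOREM 2

The proof uses two technical lemmas, stated here and proved in Appendix D. For $K\subseteq[n]$, put
$$G_K(z)=\sum_{j\in K}\frac{u_j^\star u_j^{\star\top}}{z-\lambda_j^\star},\qquad D_K(z)=\Phi(G_K(z)).$$

**Lemma 3 (Maximal inequality).** Let $H$ be $(q,v)$-dominated and $\sigma_j\ge\|Vu_j^\star\|$. Let $\Gamma\subseteq\mathbb C$ be nonempty, with $\ell_j=\operatorname{dist}(\lambda_j^\star,\Gamma)>0$ for all $j\in K$. Set
$$\theta=\int_0^\infty\Big(\sum_{j\in K:\,\ell_j\le s}\sigma_j^2\Big)^{1/2}\frac{ds}{s^2}.$$
Then $\|G_K(z)\|_v\le\theta$ on $\Gamma$. If $\theta\le1/4$, then $\big\|\sup_\Gamma|D_K-1|\big\|_{L^q}\le C\theta$.

Let $F(x)$ and $F^\star(x)$ count the eigenvalues of $M$ and $M^\star$ with real part greater than $x$.

**Lemma 4 (Counting without a gap).** Let $x\in\mathbb R$ and $h>0$. Put $J=\{j:|\lambda_j^\star-x|<8h\}$ and $\Pi(z)=\prod_{j\in J}(z-\lambda_j^\star)$, so that $\Pi D$ is holomorphic on $|z-x|<8h$. Suppose that

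1. $|D-1|\le1/2$ on $\{|\operatorname{Re}z-x|\le h,\ \operatorname{Im}z\ge h\}$;
2. $|\Pi(D-1)|\le\frac12(16h)^{|J|}$ on $\{|z-x|\le4h\}$.

Then $F(x+h)\le F^\star(x)+8|J|$.

*Proof of Theorem 2.* We may assume that $\eta$ is below a small universal constant, since otherwise the claim is trivial. We will use
$$\frac{\sqrt{\omega(t)}}t\le\eta,\qquad\int_{t/b}^\infty\frac{\sqrt{\omega(bs)}}{s^2}\,ds=b\eta\quad(b>0).\tag{A.1}$$
Put $\tau=t/5$ and $Z=\{x\in\mathbb R:\min_{l\in S}|x-\lambda_l^\star|\le4\tau\}$. A *cell* is an interval $(2i\tau,2(i+1)\tau)$, $i\in\mathbb Z$, contained in $Z$. Every signal eigenvalue in a cell has $d_j\le t$, and hence $\sigma_j=\bar\sigma$.

**Step 1. Choose a window in each cell.** Fix a cell $Q=(a-\tau,a+\tau)$ and let $m(s)=\#\{j:|\lambda_j^\star-a|<s\}$. Let $\rho$ be the largest of $\tau,\tau/2,\tau/4,\dots$ with $m(\rho)\le8m(\rho/2)$. It exists because nonnegative integers cannot decrease forever. Each earlier halving reduced $m$ by a factor of at least eight, so
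$$m(s)\le8(s/\tau)^3m(\tau)\qquad(\rho\le s\le\tau).\tag{A.2}$$

Put $h=\rho/2048$, and divide $(a+\rho/2,a+\rho)$ into 64 open intervals of length $16h$. One of them, $(x-8h,x+8h)$, contains at most $m(\rho)/64\le m(\rho/2)/8$ signal eigenvalues. Let $J$ be their index set. The eigenvalues counted by $m(\rho/2)$ lie between $a-\tau$ and $x$, so
$$F^\star(x)+8|J|\le F^\star(a-\tau).\tag{A.3}$$
These choices are deterministic. We add a subscript $Q$ when needed.

**Step 2. Verify the first hypothesis of Lemma 4 in all cells.** Let
$$\Gamma=\{\operatorname{Re}z\in Z,\ \operatorname{Im}z\ge\tau\}\ \cup\ \bigcup_Q\{|\operatorname{Re}z-x_Q|\le h_Q,\ \operatorname{Im}z\ge h_Q\}.$$
We bound the integral $\theta$ of Lemma 3 for $K=[n]$. All points of $\Gamma$ have real part in $Z$, so $d_j\le\ell_j+4\tau$.

If $s\ge\tau/2050$, then $\ell_j\le s$ implies $d_j\le10250s$. By (A.1), this range contributes at most $C\eta$.

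If $s<\tau/2050$ and $\ell_j\le s$, then some cell has $h_Q\le s$ and $|\lambda_j^\star-x_Q|\le2s$. Hence $|\lambda_j^\star-a_Q|<2050s$, and $\rho_Q\le2050s<\tau$. By (A.2) and the disjointness of the cells,
$$\sum_{j:\ell_j\le s}\sigma_j^2\le C\bar\sigma^2(s/\tau)^3\sum_Qm_Q(\tau)\le C(s/\tau)^3\omega(t).$$
This range contributes at most $C\sqrt{\omega(t)}/\tau\le C\eta$.

Thus $\theta\le C\eta$. By Lemma 3 and Markov's inequality,
$$\sup_\Gamma|D-1|\le1/2\tag{A.4}$$
except with probability $(C\eta)^q$.

**Step 3. Separate distant and nearby eigenvalues.** Now let $K=\{j:d_j>t\}$ and $\Gamma'=\{\operatorname{Re}z\in Z\}$. For $j\in K$, we have $\operatorname{dist}(\lambda_j^\star,\Gamma')\ge d_j-4\tau\ge d_j/5>t/5$. By (A.1), the corresponding $\theta$ is at most $5\eta$. Hence $\|G_K\|_v\le5\eta$ on $\Gamma'$, and
$$\sup_{\Gamma'}|D_K-1|\le1/4\tag{A.5}$$
except with probability $(C\eta)^q$.

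For the remaining eigenvalues, define
$$\beta_Q^2=\bar\sigma^2\sum_{j\notin K}\max(\rho_Q,|\lambda_j^\star-a_Q|)^{-2}.$$
Summing (A.2) over dyadic scales shows that the eigenvalues inside $Q$ contribute at most $C\bar\sigma^2m_Q(\tau)/\tau^2$. The centers of the cells are $2\tau$-separated. So a fixed eigenvalue contributes at most $C\bar\sigma^2/\tau^2$ in total to the cells not containing it. Therefore
$$\sum_Q\beta_Q^2\le C\omega(t)/\tau^2\le C\eta^2.\tag{A.6}$$

**Step 4. Verify the second hypothesis of Lemma 4 in all cells.** Fix a cell. We move the eigenvalues in its window to the endpoints by random rounding. For $j\in J$, let $\xi_j\in\{x-8h,x+8h\}$ have mean $\lambda_j^\star$, independently of each other and of $H$. For $j\notin J$, let $\xi_j=\lambda_j^\star$. Put
$$G^\xi(z)=\sum_j\frac{u_j^\star u_j^{\star\top}}{z-\xi_j},\qquad\Pi^\xi(z)=\prod_{j\in J}(z-\xi_j).$$
The determinant $\det(zI-\sum_j\xi_ju_j^\star u_j^{\star\top}-H)$ is affine in each $\xi_j$, so its mean over $\xi$ is $\det(zI-M)$. Also $\mathbb E_\xi\Pi^\xi=\Pi$. Dividing by $\prod_{j\notin J}(z-\lambda_j^\star)$ gives
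$$\Pi\,(D-D_K)=\mathbb E_\xi\big[\Pi^\xi\,(\Phi(G^\xi)-\Phi(G_K))\big].\tag{A.7}$$

On the circle $|z-x|=6h$, which lies in $\Gamma'$, we have $|\Pi^\xi|\le(14h)^{|J|}$ and
$$|z-\xi_j|\ge\tfrac14\max(8h,|\lambda_j^\star-x|)\ge c\max(\rho,|\lambda_j^\star-a|).$$
Since $J\cap K=\emptyset$, Lemma 2(c) gives $\|G^\xi-G_K\|_v\le C\beta_Q$ there. Both $G^\xi$ and $G_K$ have $\|\cdot\|_v\le C\eta\le1/2$. By Lemma 2(b), the function in (A.7) has $L^q$ norm at most $C\beta_Q(14h)^{|J|}$ at each point of the circle.

This function is holomorphic on $|z-x|<8h$. By Cauchy's formula, its supremum on $|z-x|\le4h$ is at most three times its mean modulus on the circle. Hence
$$\sup_{|z-x|\le4h}|\Pi(D-D_K)|\le\tfrac14(16h)^{|J|}\tag{A.8}$$
except with probability $(C\beta_Q)^q$. By (A.6) and $q\ge2$, these probabilities sum over the cells to at most $(C\eta)^q$. Since $|\Pi|\le(12h)^{|J|}$ on this disc, (A.5) and (A.8) give the second hypothesis.

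**Step 5. Conclude.** On these events, Lemma 4 and (A.3) give, for every cell,
$$F(a+\tau)\le F(x+h)\le F^\star(a-\tau).$$
For $l\in S$, choose a cell inside $(\lambda_l^\star,\lambda_l^\star+4\tau)$. Then $F^\star(a-\tau)\le l-1$, so $\operatorname{Re}\lambda_l\le a+\tau\le\lambda_l^\star+4\tau$.

The hypotheses are unchanged if we negate $M^\star$ and $H$ and reverse the indices. So also $\operatorname{Re}\lambda_l\ge\lambda_l^\star-4\tau$ for all $l\in S$, except with probability $(C\eta)^q$.

Thus $\operatorname{Re}\lambda_l\in Z$. Nonreal eigenvalues of $M$ are zeros of $D$ and come in conjugate pairs, so (A.4) forces $|\operatorname{Im}\lambda_l|<\tau$. Therefore $|\lambda_l-\lambda_l^\star|\le\sqrt{17}\,\tau<t$. ∎

## B PROOFS OF THEOREMS 3 AND 4

Here $\|X\|_v=\nu\|X\|_F$. Define the polynomial $\Psi_{a,b}(X)=-\partial_{ba^\top}\Phi(X)$. By (4), it equals $\Phi(X)\,a^\top H(I-XH)^{-1}b$ whenever $\Phi(X)\ne0$. For $\nu\|X\|_F\le1/2$, Lemma 2(b) gives
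$$\|\Psi_{a,b}(X)\|_{L^q}\le C\nu\|a\|\|b\|,\qquad\|\Psi_{a,b}(X)-a^\top Hb\|_{L^q}\le C\nu^2\|X\|_F\|a\|\|b\|.\tag{B.1}$$

*Proof of Theorem 3.* Let $R(z)=G_{[n]\setminus\{l\}}(z)$, so that $R(\lambda_l^\star)=R$ and $R'(z)=-R(z)^2$. Put
$$d(z)=\Phi(R(z)),\qquad\psi(z)=\Psi_{u,u}(R(z)),\qquad b_z=R(z)a.$$

**Step 1. Uniform bounds.** On $|z-\lambda_l^\star|\le\Delta/2$, we have
$$\|R(z)\|_F\le2\|R\|_F,\qquad\|R(z)^2\|_F\le4\|R^2\|_F,\qquad\|b_z\|\le2\|Ra\|.$$
Lemma 2 and (B.1) give pointwise $L^q$ bounds on the boundary circle. Cauchy's formula transfers them to suprema over $U=\{|z-\lambda_l^\star|\le\Delta/4\}$. By Markov's inequality and $\nu\le\sigma_\delta$, with probability at least $1-\delta$ the following hold throughout $U$:
$$|d-1|\le C\beta,\qquad|u^\top Hu|\le C\sigma_\delta,\qquad|\psi-u^\top Hu|\le C\beta\sigma_\delta,$$
$$|d'|\le C\sigma_\delta\|R^2\|_F,\qquad|\psi'|\le C\sigma_\delta^2\|R^2\|_F,$$
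$$|b_z^\top Hu|\le C\sigma_\delta\|Ra\|,\qquad|\Psi_{b_z,u}(R(z))-b_z^\top Hu|\le C\beta\sigma_\delta\|Ra\|.$$
We include the last two bounds with $b_z$ and $u$ exchanged.

**Step 2. The eigenvalue.** Since $|d|\ge1/2$ on $U$, we may define $T(z)=H(I-R(z)H)^{-1}$ and $\chi=u^\top Tu=\psi/d$. Step 1 gives
$$|\chi|\le C\sigma_\delta,\qquad|\chi-u^\top Hu|\le C\beta\sigma_\delta,\qquad|\chi'|\le C\sigma_\delta^2\|R^2\|_F.$$
By (4),
$$\det(zI-M)=d(z)\,(z-\lambda_l^\star-\chi(z))\prod_{j\ne l}(z-\lambda_j^\star).$$
Because $\sigma_\delta\le\beta\Delta$, we have $|\chi|<\Delta/4$. Rouché's theorem gives exactly one eigenvalue in $U$, and it satisfies $\lambda=\lambda_l^\star+\chi(\lambda)$. It is real by conjugation symmetry. This proves (a).

**Step 3. The eigenvectors.** Set $x=u+R(\lambda)T(\lambda)u$. Then $x=u+R(\lambda)Hx$, $u^\top x=1$ and $u^\top Hx=\chi(\lambda)$. Hence
$$(\lambda I-M^\star)x=(\lambda-\lambda_l^\star)u+(I-uu^\top)Hx=Hx.$$
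Likewise $y^\top=u^\top+u^\top T(\lambda)R(\lambda)$ is a left eigenvector.

By Step 1, $a^\top(x-u)=\Psi_{b_\lambda,u}(R(\lambda))/d(\lambda)$ is within $C\beta\sigma_\delta\|Ra\|$ of $b_\lambda^\top Hu$. The Schwarz lemma on $U$ gives
$$|b_\lambda^\top Hu-a^\top RHu|\le C\sigma_\delta\|Ra\|\,|\lambda-\lambda_l^\star|/\Delta\le C\beta\sigma_\delta\|Ra\|.$$
The same argument applies to $y$, proving (b).

**Step 4. The estimator.** Both $a^\top x$ and $a^\top y$ are within $\varepsilon=C\sigma_\delta\|Ra\|$ of $a^\top u$. If $|a^\top u|>\varepsilon$, they share its sign, and their signed geometric mean is within $\varepsilon$ of it. Otherwise that mean is within $3\varepsilon$ of it.

Finally, $T'=-TR(z)^2T$ gives $y^\top x=1-\chi'(\lambda)$, and $|\chi'|\le C\sigma_\delta^2\|R^2\|_F\le C\beta^2\le1/2$. Dividing by $|y^\top x|^{1/2}$ proves (c). ∎

*Proof of Theorem 4.* Let $\Gamma$ be the vertical line through the midpoint of the gap. Then $\ell_j=d_j+\Delta_k/2$, so Lemma 3 applies with $K=[n]$ and $\theta\le2\nu\mathcal E_{\{k,k+1\}}(\Delta_k)$. Thus $\nu\|G\|_F\le1/2$ on $\Gamma$, and $\sup_\Gamma|D-1|\le1/2$ with probability at least $1-\delta/2$.

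On this event, the argument principle (D.1) shows that exactly $k$ eigenvalues of $M$ lie to the right of $\Gamma$, and none lies on it. The difference of the resolvents is $GH(I-GH)^{-1}G=O(|z|^{-2})$. The contour formula for the projectors therefore gives
$$|a^\top(P-P^\star)b|\le\frac1{2\pi}\int_\Gamma\frac{|\Psi_{Ga,Gb}(G)|}{|D|}\,|dz|\le\frac1\pi\int_\Gamma|\Psi_{Ga,Gb}(G)|\,|dz|.$$
By (B.1), the last integral has $L^q$ norm at most $C\nu\int_\Gamma\|G\|^2|dz|\le C\nu/\Delta_k$. Markov's inequality completes the proof. ∎

## C PROOFS FOR SECTION 4

*Proof of Corollary 1.* Apply Theorem 2 with $S=\{1\}$ and $\sigma_j=\|Vu_j^\star\|$. Since $\sum_j\sigma_j^2=\|v\|^2$, we get $\eta\le\|Vu^\star\|/t+\|v\|/\lambda^\star$. For the examples, use $\sum_iu_i^{\star4}\le\mu/n$ and $\sum_iu_i^{\star6}\le(\mu/n)^2$. ∎

*Proof of Corollary 2.* We have $N_S(s)\le r$ for $s<\Lambda$, and $N_S(s)\le n$ always. So $\mathcal E_S(t)\le\sqrt r/t+\sqrt n/\Lambda$. Apply Theorem 2. ∎

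*Proof of Corollary 3.* For $s\le\lambda_l^\star/2$, the indices counted by $N_{\{l\}}(s)$ lie between $l(1+s/\lambda_l^\star)^{-1/\gamma}$ and $l(1-s/\lambda_l^\star)^{-1/\gamma}$. Hence $N_{\{l\}}(s)\le1+C_\gamma ls/\lambda_l^\star$, and
$$\mathcal E_{\{l\}}(t)\le\frac1t+C_\gamma\sqrt{\frac l{\lambda_l^\star t}}+\frac{2\sqrt n}{\lambda_l^\star}.$$
Apply Theorem 2. ∎

*Proof of Theorem 5.* The upper bound is Corollary 2.

For the lower bound, take $M_0\in\mathcal M$, a nonempty $J\subseteq[n]$ and $b>0$. Suppose each $M_j=M_0+be_je_j^\top$, $j\in J$, lies in $\mathcal M$ and has top eigenvalue at least $3t$ above that of $M_0$. Put $p_0=\min\{\sigma^2/b^2,1/(2|J|)\}$. Independently for $j\in J$, let $H_{jj}$ equal each of $\pm b$ with probability $p_0/2$, and zero otherwise. Set all other entries to zero. Assumption 1 holds, and $\mathbb P(M_0+H=M_j)\ge p_0/4$ for each $j\in J$.

Zero noise also satisfies Assumption 1. So either the estimator fails with probability at least $1/2$ on some noiseless $M_j$, or it fails at $M_0$ with probability at least $|J|p_0/8$. Apply this twice:

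- with $M_0=\Lambda\sum_{j\le r}e_je_j^\top$, $J=[r]$ and $b=3t$;
- with $M_0=\Lambda e_1e_1^\top$, $J=\{2,\dots,n\}$ and $b=2\Lambda$.

These choices give the two terms of the bound.

For Gaussian noise we use the standard second-moment comparison. Compare $M_0=\Lambda\sum_{j\le r}e_je_j^\top$ with $M_0+\frac12\sigma\sqrt r\,ww^\top$, where $w$ is uniform on $\{\pm r^{-1/2}\}^r\times\{0\}^{n-r}$. For an independent copy $w'$, the $\chi^2$ divergence of the mixture from the null satisfies
$$1+\chi^2=\mathbb E\exp\big(r\langle w,w'\rangle^2/4\big)\le\sqrt2,$$
because $\sqrt r\langle w,w'\rangle$ is 1-sub-Gaussian. The total variation distance is thus below $1/3$, while the top eigenvalues differ by $\sigma\sqrt r/2$. Le Cam's two-point argument gives the claim. ∎

## D TECHNICAL LEMMAS FOR THEOREM 2

*Proof of Lemma 3.* Since $1/\ell_j=\int_0^\infty\mathbf 1\{\ell_j\le s\}s^{-2}ds$, Minkowski's inequality gives $(\sum_{j\in K}\sigma_j^2/\ell_j^2)^{1/2}\le\theta$. With Lemma 2(c), this proves the first claim.

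For the second claim we chain over distance scales. For $k\in\mathbb Z$, put
$$K_k=\{j\in K:\ell_j>2^k\},\qquad f_k=D_{K_k}-D_{K_{k+1}},\qquad\theta_k^2=4^{-k}\sum_{j\in K_k\setminus K_{k+1}}\sigma_j^2.$$
Then $D_K-1=\sum_kf_k$, with finitely many nonzero terms. The range $[2^{k+1},2^{k+2}]$ contributes at least $\theta_k/4$ to $\theta$, so $\sum_k\theta_k\le4\theta$. It suffices to show that $\|\sup_\Gamma|f_k|\|_{L^q}\le C\theta_k$.

Fix $k$ and let $\varrho(z)=\max(2^k,|\operatorname{Im}z|)$. For $z\in\Gamma$, let $B_z$ be the open disc with center $z$ and radius $\varrho(z)/2$. Put $\Omega=\bigcup_{z\in\Gamma}B_z$. If $j\in K_k$, then $|z-\lambda_j^\star|\ge\varrho(z)$. So for $w\in B_z$,
$$|w-\lambda_j^\star|\ge\tfrac12|z-\lambda_j^\star|\ge\tfrac12\ell_j,\qquad\varrho(w)\le\tfrac32\varrho(z).$$
Thus $f_k$ is holomorphic on $\Omega$, and both $G_{K_k}$ and $G_{K_{k+1}}$ have $\|\cdot\|_v\le2\theta\le1/2$ there. Also $|w-\lambda_j^\star|\ge\varrho(w)/2$ on $\Omega$. Lemma 2(b) and (c) now give
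$$\|f_k(w)\|_{L^q}^2\le C\sum_{j\in K_k\setminus K_{k+1}}\frac{\sigma_j^2}{(\operatorname{Re}w-\lambda_j^\star)^2+\varrho(w)^2}\qquad(w\in\Omega).$$
The mean value inequality on each $B_z$ gives
$$\sup_\Gamma|f_k|^2\le C\int_\Omega\frac{|f_k(w)|^2}{\varrho(w)^2}\,dA(w).$$
Take $L^{q/2}$ norms, apply Minkowski's inequality, and integrate first over $\operatorname{Re}w\in\mathbb R$. This yields
$$\Big\|\sup_\Gamma|f_k|\Big\|_{L^q}^2\le C\sum_{j\in K_k\setminus K_{k+1}}\sigma_j^2\int_{\mathbb R}\frac{dy}{\max(2^k,|y|)^3}\le C\theta_k^2.\qquad∎$$

*Proof of Lemma 4.* Consider any vertical line $\operatorname{Re}z=x'$ that misses both spectra. As $z$ moves up the line, $\arg(z-\lambda)$ changes by $\pi$ if $\lambda$ is to its left and by $-\pi$ if $\lambda$ is to its right. Since $D(\bar z)=\overline{D(z)}$,
$$\text{the change of }\arg D\text{ from }x'\text{ to }x'+i\infty\text{ equals }\pi\big(F^\star(x')-F(x')\big).\tag{D.1}$$
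Choose such a line with $x'\in(x,x+h)$, and put $m=|J|$. Both counting functions are nonincreasing, so it suffices to show $|F(x')-F^\star(x')|\le8m$.

If $m=0$, the hypotheses give $|D-1|\le1/2$ on the whole half-line, and $D\to1$ at infinity. The change of argument has modulus at most $\pi/6$. It is a multiple of $\pi$, so it is zero.

Let $m\ge1$. Above height $h$, the change again has modulus at most $\pi/6$. On the segment from $x'$ to $z_0=x'+ih$, write $D=f/\Pi$. The argument of $\Pi$ changes by at most $m\pi/2$ there. The hypotheses give
$$|f(z_0)|\ge\tfrac12h^m,\qquad|f|\le\tfrac32(16h)^m\ \text{ on }|z-x|\le4h.$$

We bound the change of $\arg f$ by the method Backlund (1918) used for the zeta function. With $\varphi=\arg f(z_0)$, set
$$g(w)=\tfrac12\Big(e^{-i\varphi}f(x'+iw)+e^{i\varphi}\,\overline{f(x'+i\bar w)}\Big).$$
This function is holomorphic on $|w-h|\le2h$ and bounded there by $\frac32(16h)^m$, and $g(h)=|f(z_0)|$. By Jensen's formula, it has at most $\log_2(3\cdot16^m)\le4m+2$ zeros in $|w-h|\le h$.

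For real $w$, $g(w)=\operatorname{Re}(e^{-i\varphi}f(x'+iw))$. So the segment splits into at most $4m+3$ pieces, on each of which $f$ is nonzero and stays in a closed half-plane through the origin. On each piece, $\arg f$ changes by at most $\pi$. By (D.1),
$$|F(x')-F^\star(x')|\le\tfrac16+\tfrac m2+4m+3\le8m.\qquad∎$$

## E AUXILIARY RESULTS

*Proof of Lemma 1.* We use the tensorization argument from hypercontractivity. Suppose the entries split into independent blocks and (3) holds within each block. Write a polynomial as $f=\sum_Ef_E\prod_{(i,j)\in E}H_{ij}$, where $E$ lies in the first block and $f_E$ depends on the others. Condition on the other blocks, apply (3), and use Minkowski's inequality in $L^{q/2}$:
$$\|f\|_{L^q}^2\le\sum_E\|f_E\|_{L^q}^2\prod_{(i,j)\in E}v_iv_j.$$
Induction gives (3) for $H$. It remains to check single blocks.

(a) The blocks are the rows, and $\mathbb E|c_0+\sum_jc_jH_{ij}|^2\le|c_0|^2+\sum_j|c_j|^2v_iv_j$.

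(b) The blocks are the entries. Let $q=2k$, and let $Y$ be the difference of two independent copies of $H_{ij}$. Jensen's inequality, the binomial expansion and the symmetry of $Y$ give
$$\mathbb E|a+bH_{ij}|^{2k}\le\mathbb E|a+bY|^{2k}\le\sum_{s=0}^k\binom{2k}{2s}|a|^{2k-2s}|b|^{2s}\,\mathbb EY^{2s}.$$
For $s\ge1$, use $\binom{2k}{2s}\le(ek/s)^{2s}$, $\binom ks\ge(k/s)^s$ and $\|Y\|_{L^{2s}}\le2L(2s)^\alpha$. As $\alpha\ge1/2$, these give $\binom{2k}{2s}\mathbb EY^{2s}\le\binom ks(2eLq^\alpha)^{2s}$. The sum is therefore at most $(|a|^2+(2eLq^\alpha)^2|b|^2)^k$.

(c) The blocks are the diagonal entries, for which (3) is immediate, and the pairs $(H_{ij},H_{ji})$. The variables $H_{ij}$, $H_{ji}$ and $H_{ij}H_{ji}=W_{ij}^2-\mathbb EW_{ij}^2$ are all centered. Their second moments are at most $2\sigma^2$, $2\sigma^2$ and $\sigma^4$. By Cauchy–Schwarz,
$$\mathbb E|c_0+c_1H_{ij}+c_2H_{ji}+c_3H_{ij}H_{ji}|^2\le|c_0|^2+6\sigma^2(|c_1|^2+|c_2|^2)+3\sigma^4|c_3|^2.\qquad∎$$

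*Proof of Lemma 2.* (a) By the Cauchy–Binet formula,
$$\Phi(X)-1=\sum_{k\ge1}(-1)^k\sum_{|I|=|J|=k}\det X_{J,I}\,\det H_{I,J}.$$
Each $\det H_{I,J}$ has $k!$ monomials of the kind allowed in (3), and each monomial determines $(I,J)$. Put $\tilde X=V^{1/2}XV^{1/2}$, and let $e_k$ be the $k$th elementary symmetric polynomial in its squared singular values. Then (3) and Cauchy–Binet give
$$\|\Phi(X)-1\|_{L^q}^2\le\sum_{k\ge1}k!\sum_{|I|=|J|=k}|\det\tilde X_{J,I}|^2=\sum_{k\ge1}k!\,e_k\le\sum_{k\ge1}e_1^k.$$
Since $e_1=\|X\|_v^2$, this proves (a).

(b) By (a), $\|\Phi\|_{L^q}\le C$ on the ball $\|\cdot\|_v\le3/4$. Apply Cauchy's formula to the polynomial $(s,s')\mapsto\Phi(X+sY+s'Z)$ on the circles $|s|=1/(8\|Y\|_v)$ and $|s'|=1/(8\|Z\|_v)$. If either seminorm is zero, let that radius tend to infinity. Integrating the first derivative along a segment gives the Lipschitz bound.

(c) The left side equals $\sum_{j,k}g_j\bar g_k(u_j^{\star\top}Vu_k^\star)^2$. Use $|g_jg_k|\le(|g_j|^2+|g_k|^2)/2$ and $\sum_k(u_j^{\star\top}Vu_k^\star)^2=\|Vu_j^\star\|^2$. ∎
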